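\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Sect}{Sect}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On convex power series of Ritt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A60; Secondary 47A10, 47D03}
\keywords{Ritt operator, discrete subordination, Stolz domain, Cayley
transform, sectorial operator}

\begin{abstract}
We give a short and elementary proof of a theorem of Gomilko and
Tomilov: an infinite convex combination of powers of a Ritt operator $T$
is Ritt, it has the Stolz type of $T$, and it is of angle $\omega$
whenever the Cayley transform of $T$ is sectorial of angle
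$\omega<\pi/2$. The proof consists of Cauchy's formula for polynomials,
an induction, and a resolvent identity. We also obtain the Ritt property
alone by a symmetry argument of a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the permanence of the Ritt
property under discrete subordination, including the control of angles
and Stolz types, follows by convexity from a simple estimate for
polynomials.

We begin with some background. Averaging a bounded $C_0$-semigroup
against a convolution semigroup of subprobability measures on
$[0,\infty)$ produces another bounded $C_0$-semigroup, called
subordinated. Gomilko and Tomilov \cite{GT15} proved that this operation
preserves sectorially bounded holomorphic semigroups and their angles.
Other proofs were given in \cite{BGT17} and \cite{BGT23}. The discrete
version of the construction was studied by Dungey \cite{Dungey}. It
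starts from a \emph{convex power series}
\begin{equation}\label{convex}
g(z)=\sum_{k=0}^\infty c_kz^k,\qquad c_k\ge0,\quad \sum_{k=0}^\infty c_k=1,
\end{equation}
and assigns to a power bounded operator $T$ on a complex Banach space $X$
the operator $g(T)=\sum_{k\ge0}c_kT^k$.

In this setting the role of holomorphic semigroups is played by Ritt
operators. Let $\D$ be the open unit disc. A bounded operator $T$ is
\emph{Ritt} if
\[
\sigma(T)\subset\overline{\D}\qquad\text{and}\qquad
\sup_{|z|>1}\|(1-z)(z-T)^{-1}\|<\infty .
\]
Two parameters measure this property more precisely. For
$\omega\in[0,\pi)$ let
$\overline{\Sigma}_\omega=\{re^{i\theta}:r\ge0,\ |\theta|\le\omega\}$.
A bounded operator $A$ is \emph{sectorial of angle} $\omega$, written
$A\in\Sect(\omega)$, if $\sigma(A)\subset\overline{\Sigma}_\omega$ and
$\lambda(\lambda-A)^{-1}$ is bounded outside $\overline{\Sigma}_\gamma$
for each $\gamma\in(\omega,\pi)$. A Ritt operator $T$ is \emph{of angle}
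$\omega\in[0,\pi/2)$ if $1-T\in\Sect(\omega)$. It is \emph{of Stolz type}
$\sigma\ge1$ if $\sigma(T)\subset\overline{S}_\sigma$ and
$(1-z)(z-T)^{-1}$ is bounded outside $S_\delta$ for each $\delta>\sigma$,
where
\[
S_\sigma=\{z\in\D:\ |1-z|<\sigma(1-|z|)\}\cup\{1\}.
\]
The \emph{Cayley transform} of a Ritt operator $T$ is
$\Cay(T)=(1-T)(1+T)^{-1}$.

We shall prove the following result of Gomilko and Tomilov
\cite[Theorem 1.2]{GT18}.

\begin{thm}\label{main}
Let $T$ be a Ritt operator on $X$, and let $g$ be a convex power series.
\begin{itemize}
\item[(i)] There is $\omega\in[0,\pi/2)$ such that
$\Cay(T)\in\Sect(\omega)$. For every such $\omega$, the operator $g(T)$
is Ritt of angle $\omega$.
\item[(ii)] If $T$ is of Stolz type $\sigma$, then so is $g(T)$.
\end{itemize}
\end{thm}

The proof in \cite{GT18} transfers the problem to a half-plane. It
represents the resolvent of a Nevanlinna--Pick function of $\Cay(T)$ by
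an integral involving fractional powers, bounds the imaginary part of
that function by its derivative, and treats the case $1\in\sigma(T)$ by
approximation. This method is developed further in \cite{BGT17}. Recently
Borichev, Gomilko and Tomilov \cite[Theorem 8.1]{BoGT} found a simpler
proof that $g(T)$ is Ritt. It rests on the Hardy--Sobolev calculus and
the discrete Beurling--Kato theory constructed in their paper and, as
they point out, it does not control the Stolz type.

Our proof of the full theorem uses none of these tools, and it requires
no estimates for the function $g$ or its derivative. Fix
$\beta\in(\omega,\pi/2)$ and let $u(z)=z\sin\beta\pm i\cos\beta$. There
are three steps.
\begin{enumerate}
\item Products $u(T^{k_1})\cdots u(T^{k_m})$ have norm $O(m)$, uniformly
in the exponents. This follows by induction, on removing the factor with
the largest exponent.
\item Since $u$ is affine, the same bound holds for $u(f(T))^m$, for all
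convex power series $f$ at once. So the resolvents of the operators
$f(T)$ are uniformly bounded away from a certain lens.
\item For each $s>0$ the function $s/(s+1-g)$ is again a convex power
series. Applied to these functions, the previous step is exactly the
required sectorial estimate for $1-g(T)$.
\end{enumerate}

The general plan, to bound the powers of a test polynomial uniformly over
a family of operators and to deduce a resolvent estimate, goes back to
Beurling \cite{Beurling} and Kato \cite{Kato}. It was applied to convex
power series, with the test polynomial $1-z$, in \cite[Section 8]{BoGT},
which is the work closest to ours. Here the choice of $u$ yields the
precise angle, the induction replaces the Hardy--Sobolev calculus, and
the use of resolvents in place of powers reduces the Kato-type step to an
identity. Lemma \ref{cauchy} is a contour estimate of a familiar kind,
cf.\ \cite{Vitse}, \cite{Schwenninger}. The invariance of Stolz domains
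and their relation to the Cayley transform were observed in \cite{GT18}.
We include the short proofs of these facts. Beyond textbook spectral
theory, the only result quoted in the proof of Theorem \ref{main} is that
Ritt operators are power bounded.

\section{Notation}

We write $\mathcal L(X)$ for the algebra of bounded operators on $X$, and
$\Cay(z)=(1-z)/(1+z)$ for $z\ne-1$. The set of all series \eqref{convex}
is denoted by $\PP$. It is closed under products and countable convex
combinations. If $M:=\sup_{k\ge0}\|T^k\|<\infty$, then by absolute
convergence the map $f\mapsto f(T)$ respects both operations, and
\begin{equation}\label{M}
\|f(T)\|\le M,\qquad f\in\PP .
\end{equation}

\section{Function theory}

Two families of compact convex sets will be needed. For $\delta>1$ the
closed Stolz domain is
\[
\overline{S}_\delta=\{z\in\C:\ |1-z|+\delta|z|\le\delta\}\subset\D\cup\{1\}.
\]
For $\beta\in(0,\pi/2)$ we put $a=\sin\beta$, $b=\cos\beta$, and define
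\[
u_\pm(z)=az\pm ib,\qquad
L_\beta=\{z\in\C:\ |u_+(z)|\le1,\ |u_-(z)|\le1\}.
\]
The \emph{lens} $L_\beta$ is the intersection of two discs whose
boundaries meet at $\pm1$.

\begin{lemma}\label{geom}
Let $\beta\in(0,\pi/2)$ and $\delta=1/\cos\beta$.
\begin{itemize}
\item[(i)] $f(\overline{S}_\delta)\subset\overline{S}_\delta$ for every
$f\in\PP$.
\item[(ii)] $z\in L_\beta$ if and only if $z^2\in\overline{S}_\delta$.
For $z\ne-1$ this is also equivalent to
$\Cay(z)\in\overline{\Sigma}_\beta$.
\item[(iii)] $\overline{S}_\delta\subset L_\beta\subset\overline{\D}$,
and $z^k\in L_\beta$ for all $z\in L_\beta$ and $k\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z\in\overline{S}_\delta$, then
$|1-z^k|\le|1-z|\sum_{j<k}|z|^j\le\delta(1-|z|^k)$. So
$z^k\in\overline{S}_\delta$, and (i) follows by convexity.

Let $x=1-|z|^2$ and $y=2\operatorname{Im}z$. Then
\begin{equation}\label{xy}
|u_\pm(z)|^2-1=a(\pm by-ax).
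\end{equation}
Thus $z\in L_\beta$ means that $b|y|\le ax$. This says that
$x-iy\in\overline{\Sigma}_\beta$ or, equivalently, that $b|x-iy|\le x$.
The number $x-iy=(1-z)(1+\bar z)$ has modulus $|1-z^2|$, and it equals
$|1+z|^2\Cay(z)$ if $z\ne-1$. This proves (ii). Finally, (iii) follows
from (ii) and from (i) applied to monomials.
\end{proof}

Since $\partial L_\beta$ meets the unit circle only at $\pm1$, and not
tangentially, there is $C_\beta>0$ such that
\begin{equation}\label{arc}
\int_{\partial L_\beta}|z|^k\,|dz|\le\frac{C_\beta}{k+1},\qquad k\ge0.
\end{equation}
The computation is written out in Appendix \ref{app}.

\section{Sectorial operators and Ritt operators}

A Ritt operator $T$ is power bounded, see \cite{Lyubich} or
\cite{NZ}. Moreover $\sigma(T)\subset\D\cup\{1\}$, because the resolvent
stays bounded as one approaches any other point of the unit circle from
outside. In particular, $1+T$ is invertible. We first express the
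hypotheses of Theorem \ref{main} in terms of lenses.

\begin{prop}\label{lens}
Let $T$ be a Ritt operator and $\omega\in[0,\pi/2)$. Then
$\Cay(T)\in\Sect(\omega)$ if and only if, for every
$\beta\in(\omega,\pi/2)$,
\begin{equation}\label{offlens}
\sigma(T)\subset L_\beta\qquad\text{and}\qquad
\sup_{z\notin L_\beta}\|(1-z)(z-T)^{-1}\|<\infty .
\end{equation}
This is the case for some $\omega\in[0,\pi/2)$. If $T$ is of Stolz type
$\sigma$, one may take $\omega=\arccos(1/\sigma)$.
\end{prop}

\begin{proof}
Let $A=\Cay(T)$, $z\ne-1$ and $\lambda=\Cay(z)$. Then
$\lambda-A=-\frac{2}{1+z}(1+T)^{-1}(z-T)$. Hence $\lambda-A$ is
invertible exactly when $z-T$ is, and in that case
\[
\lambda(\lambda-A)^{-1}=-\tfrac12(1+T)\,(1-z)(z-T)^{-1}.
\]
The value $\lambda=-1$, which is not attained, lies outside $\sigma(A)$
since $1+A=2(1+T)^{-1}$. So the equivalence follows from Lemma
\ref{geom}(ii).

The same identity and the Ritt condition give
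$\|\lambda(\lambda-A)^{-1}\|\le N$ for $\operatorname{Re}\lambda<0$ and
some $N\ge1$. By the Neumann series, a bound of this form persists on the
discs with centres $\lambda$ and radii $|\lambda|/(2N)$. These discs
cover the complement of $\overline{\Sigma}_\omega$ for some
$\omega<\pi/2$. The last assertion follows from the inclusion
$\overline{S}_\delta\subset L_\beta$ with $\delta=1/\cos\beta>\sigma$.
\end{proof}

In the opposite direction, the Ritt property and the Stolz type can be
read off from the angle and the spectrum.

\begin{prop}\label{local}
Let $R\in\mathcal L(X)$ satisfy $\sigma(R)\subset\D\cup\{1\}$ and
$1-R\in\Sect(\omega)$, where $\omega\in[0,\pi/2)$. Then $R$ is Ritt. If,
in addition, $\sigma(R)\subset\overline{S}_\sigma$ with
$\sigma\ge1/\cos\omega$, then $R$ is of Stolz type $\sigma$.
\end{prop}

\begin{proof}
Let $\delta>1/\cos\omega$ and $F_\delta=\{z:|1-z|\ge\delta(1-|z|)\}$.
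Choose $\gamma\in(\omega,\pi/2)$ with $\delta\cos\gamma>1$. If
$z=1-re^{i\theta}$ with $|\theta|\le\gamma$, then
$\delta(1-|z|)=\delta r\cos\theta+O(r^2)>r$ for small $r>0$, uniformly in
$\theta$. So the points $z\in F_\delta\setminus\{1\}$ near $1$ satisfy
$1-z\notin\overline{\Sigma}_\gamma$, and $(1-z)(z-R)^{-1}$ is bounded on
them. This function is also bounded near infinity and on compact sets
disjoint from $\sigma(R)$. Therefore it is bounded on $F\setminus\{1\}$
for every closed $F\subset F_\delta$ with $F\cap\sigma(R)\subset\{1\}$.
Take $F=\{z:|z|\ge1\}$ for the first claim. For the second, take
$\delta>\sigma$ and $F=F_\delta\supset\C\setminus S_\delta$.
\end{proof}

\section{Convex power series of Ritt operators}

In the next three statements $T$ is a Ritt operator with
$\Cay(T)\in\Sect(\omega)$, the angle $\beta\in(\omega,\pi/2)$ is fixed,
and $M=\sup_{k\ge0}\|T^k\|$. The constants $C_1,C_2$ depend only on $T$
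and $\beta$. We start with the only contour integral of the proof.

\begin{lemma}\label{cauchy}
There is $C_1\ge M$ such that for every polynomial $p$ and every $k\ge0$,
\[
\|T^kp(T)\|\le C_1\Bigl(|p(1)|+\frac{1}{k+1}\max_{L_\beta}|p'|\Bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{offlens} with some $\beta'\in(\omega,\beta)$. By \eqref{xy},
the set $L_{\beta'}\setminus\{\pm1\}$ lies in the interior of $L_\beta$.
Since $-1\notin\sigma(T)$, so does $\sigma(T)\setminus\{1\}$, and there
is $N$ such that $\|(z-T)^{-1}\|\le N/|1-z|$ for all $z\ne1$ outside this
interior. Consequently,
\[
T^k\bigl(p(T)-p(1)\bigr)=\frac1{2\pi i}\int_{\partial L_\beta}
z^k\bigl(p(z)-p(1)\bigr)(z-T)^{-1}\,dz .
\]
Indeed, this is Cauchy's formula on the boundary of
$L_\beta\cup\{z:|z-1|\le\epsilon\}$, and we may let $\epsilon\to0$
because the integrand is bounded on these contours uniformly in
$\epsilon\in(0,1)$. As $L_\beta$ is convex,
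$|p(z)-p(1)|\le|1-z|\max_{L_\beta}|p'|$ on $L_\beta$. By \eqref{arc}, the
lemma holds with $C_1=\max\{M,NC_\beta/(2\pi)\}$.
\end{proof}

The following estimate is the main point. The power of $T$ with the
largest exponent compensates for the derivatives of all other factors.

\begin{lemma}\label{product}
Let $u$ be either of $u_+,u_-$, and let $C_2=C_1/(1-b)$. For all integers
$m\ge0$ and $k_1,\dots,k_m\ge0$,
\[
\|u(T^{k_1})\cdots u(T^{k_m})\|\le C_2(m+1).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the empty product being the identity. Let
$m\ge1$. The factors commute, so we may assume that $k=k_m$ is the
largest exponent. Put $p(z)=\prod_{j<m}u(z^{k_j})$. By Lemma
\ref{geom}(iii), on $L_\beta$ each factor has modulus at most $1$, and
its derivative has modulus at most $k$. Thus $|p(1)|\le1$ and
$|p'|\le(m-1)k$ on $L_\beta$, and Lemma \ref{cauchy} gives
$\|T^kp(T)\|\le C_1m$. By the induction hypothesis,
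\[
\|u(T^k)p(T)\|\le a\|T^kp(T)\|+b\|p(T)\|\le C_1m+bC_2m=C_2m. \qedhere
\]
\end{proof}

Averaging over the exponents, we get a resolvent bound common to all
convex power series of $T$.

\begin{prop}\label{uniform}
If $E\subset\C\setminus L_\beta$ is compact, then
$E\cap\sigma(f(T))=\emptyset$ for every $f\in\PP$, and
\[
\sup_{f\in\PP}\ \sup_{z\in E}\|(z-f(T))^{-1}\|<\infty .
\]
\end{prop}

\begin{proof}
Let $f(z)=\sum_kd_kz^k$ belong to $\PP$, and let $u$ be either of
$u_\pm$. Since $u$ is affine, $u(f(T))=\sum_kd_ku(T^k)$. Hence, by Lemma
\ref{product},
\[
\|u(f(T))^m\|\le\sum_{k_1,\dots,k_m}d_{k_1}\cdots d_{k_m}
\|u(T^{k_1})\cdots u(T^{k_m})\|\le C_2(m+1).
\]
By compactness, $\rho:=\min_{z\in E}\max\{|u_+(z)|,|u_-(z)|\}>1$. Given
$z\in E$, choose the sign so that $|u(z)|\ge\rho$. Since
$a(z-f(T))=u(z)-u(f(T))$, the Neumann series shows that $z-f(T)$ is
invertible, with
\[
\|(z-f(T))^{-1}\|\le C_2\sum_{m=0}^\infty(m+1)\rho^{-m-1}. \qedhere
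\]
\end{proof}

Proposition \ref{uniform} concerns only points at a positive distance
from $1$. Its uniformity in $f$ allows us to reach $1$ by rescaling.

\begin{proof}[Proof of Theorem \ref{main}]
(i) The existence of $\omega$ is part of Proposition \ref{lens}. Put
$B=1-g(T)$. For $s>0$ the function
\[
g_s:=\frac{s}{s+1-g}=\sum_{n=0}^\infty\frac{s}{(1+s)^{n+1}}\,g^n
\]
is a convex combination of powers of $g$. So $g_s\in\PP$ and
$g_s(T)=s(s+B)^{-1}$.

Let $\gamma\in(\omega,\pi)$. Fix $\beta\in(\omega,\min\{\gamma,\pi/2\})$,
and then $\epsilon\in(0,1)$ so small that $|\arg(2+\zeta)|<\gamma-\beta$
whenever $|\zeta|=\epsilon$. The compact set
\[
E=\Bigl\{\frac1{1+\zeta}:\ |\zeta|=\epsilon,\ \gamma\le|\arg\zeta|\le\pi\Bigr\}
\]
is disjoint from $L_\beta$ by Lemma \ref{geom}(ii), because
$\Cay(1/(1+\zeta))=\zeta/(2+\zeta)\notin\overline{\Sigma}_\beta$ for
these $\zeta$.

Given $w\notin\overline{\Sigma}_\gamma$, write $w=s\zeta$ with $s>0$ and
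$|\zeta|=\epsilon$, and let $z=1/(1+\zeta)\in E$. Then
\[
z-g_s(T)=-z\,(w-B)(s+B)^{-1}.
\]
The left-hand side is invertible by Proposition \ref{uniform}. Hence
$w-B$ is invertible, and
\[
w(w-B)^{-1}=(z-1)\,g_s(T)\,(z-g_s(T))^{-1}.
\]
By \eqref{M} and Proposition \ref{uniform}, the right-hand side is
bounded independently of $w$ (and of $g$). As $\gamma\in(\omega,\pi)$ was
arbitrary, $B\in\Sect(\omega)$.

Next,
\begin{equation}\label{spec}
\sigma(g(T))\subset g(\sigma(T)).
\end{equation}
Indeed, in a maximal commutative subalgebra of $\mathcal L(X)$ containing
$T$, each point of $\sigma(g(T))$ has the form $\chi(g(T))=g(\chi(T))$
for a character $\chi$, and $\chi(T)\in\sigma(T)$. Since $g(1)=1$, and
$g(\D)\subset\D$ unless $g\equiv1$, we obtain
$\sigma(g(T))\subset\D\cup\{1\}$. By Proposition \ref{local}, $g(T)$ is
Ritt, and we have shown that it is of angle $\omega$.

(ii) By Proposition \ref{lens}, part (i) applies with
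$\omega=\arccos(1/\sigma)$. Moreover,
$\sigma(g(T))\subset\overline{S}_\sigma$ by \eqref{spec} and Lemma
\ref{geom}(i). (If $\sigma=1$, then $\overline{S}_\sigma=\{1\}$ and we
use $g(1)=1$ instead.) Proposition \ref{local} now shows that $g(T)$ is
of Stolz type $\sigma$.
\end{proof}

\section{A remark on the Ritt property alone}

If angles and Stolz types are of no concern, as in
\cite[Theorem 8.1]{BoGT}, then there is an even shorter argument,
independent of Sections 3--5. It uses the standard fact that $T$ is Ritt
if and only if
\[
M:=\sup_{n\ge0}\|T^n\|<\infty\qquad\text{and}\qquad
D:=\sup_{n\ge1}n\|T^{n-1}-T^n\|<\infty,
\]
see \cite{Nevanlinna}, \cite{Lyubich}, \cite{NZ}. It also uses the
classical observation that each of $n$ exchangeable nonnegative random
variables contributes on average the same fraction of their sum.

\begin{prop}
If $T$ is Ritt and $g$ is given by \eqref{convex}, then for all $n\ge1$,
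\[
\|g(T)^n\|\le M\qquad\text{and}\qquad n\|g(T)^{n-1}-g(T)^n\|\le2M+D .
\]
In particular, $g(T)$ is Ritt.
\end{prop}

\begin{proof}
The first bound follows from \eqref{M}. For $j,k\ge0$, telescoping gives
\[
\|T^k-T^{k+j}\|\le\min\Bigl\{2M,\frac{Dj}{k+1}\Bigr\}\le(2M+D)\frac{j}{k+j},
\]
where $0/0$ is read as $0$. Therefore
\begin{align*}
\|g(T)^{n-1}-g(T)^n\|
&\le\sum_{k_1,\dots,k_n}c_{k_1}\cdots c_{k_n}
\|T^{k_1+\dots+k_{n-1}}-T^{k_1+\dots+k_n}\|\\
&\le(2M+D)\sum_{k_1,\dots,k_n}c_{k_1}\cdots c_{k_n}\frac{k_n}{k_1+\dots+k_n}.
\end{align*}
The last sum does not change if the numerator $k_n$ is replaced by any
other $k_j$. These $n$ equal sums add up to at most $1$, so each of them
is at most $1/n$.
\end{proof}

\appendix
\section{An integral over the boundary of the lens}\label{app}

We verify \eqref{arc}. The curve $\partial L_\beta$ consists of the arc
\[
z=\frac{i(e^{i\varphi}-b)}{a},\qquad |\varphi|\le\beta,
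\]
on which $|u_+(z)|=1$, and of its complex conjugate. By \eqref{xy} and
the concavity of the cosine on $[0,\beta]$, on this arc
\[
1-|z|^2=\frac{2b}{a^2}(\cos\varphi-\cos\beta)\ge2c\,(\beta-|\varphi|),
\qquad c:=\frac{b(1-b)}{a^2\beta}.
\]
Hence $|z|\le e^{-c(\beta-|\varphi|)}$. Since $|dz|=d\varphi/a$,
\[
\int_{\partial L_\beta}|z|^k\,|dz|\le\frac4a\int_0^\beta e^{-ckt}\,dt .
\]
This is at most $4/(ack)$ for $k\ge1$, and equals $4\beta/a$ for $k=0$.

\end{document}
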